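\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UMD}{\operatorname{UMD}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\WBP}{\operatorname{WBP}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\swapnumbers
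\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\title[Multilinear singular integrals on UMD spaces]{Multilinear singular integrals on UMD spaces from one martingale estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Plinio, Li, Martikainen and Vuorinen on sparse and $L^p$ bounds for multilinear Calder\'on--Zygmund operators acting on $\UMD$ H\"older tuples, such as tuples of non-commutative $L^p$ spaces. The operator is dominated by positive dyadic sums, a stopping time reduces these to bounded functions, and one martingale estimate, derived from the definition of $\UMD$, finishes the proof. We use no dyadic representation theorem, no decoupling inequality and no vector-valued paraproduct theorem. The argument also asks less of the product that ties the spaces together.
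\end{abstract}

\maketitle

\section{Introduction}

The $\UMD$ spaces are the Banach spaces in which changing the signs of martingale differences is a bounded operation on $L^p$, $1<p<\infty$. By Burkholder \cite{Burk} and Bourgain \cite{Bou}, they are also the spaces in which the Hilbert transform is bounded. Figiel \cite{Fig1,Fig2} showed that all linear Calder\'on--Zygmund operators extend to them, and Hyt\"onen \cite{Hy} shortened the paraproduct free part of his proof by means of the random lattices of Nazarov--Treil--Volberg \cite{NTV}.

For a \emph{multilinear} singular integral, see Grafakos--Torres \cite{GT}, a new difficulty appears. At each scale only two of the functions can be expected to carry cancellation, and the others enter through their averages. In the scalar theory the maximal function controls these averages. Its Banach-valued substitute, the Rademacher maximal function, led to an extra hypothesis in the multiplier theorem of Di Plinio--Ou \cite{DO}.

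Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV1} removed this hypothesis for the tuples of spaces that they call $\UMD$ H\"older tuples. Their proof starts from the multilinear dyadic representation theorem \cite{LMOV,DLMV2}. Shifts are rewritten and then bounded by the decoupling inequality \cite{Mc,HH} and an induction on the linearity. A second induction reduces paraproducts to Bourgain's linear paraproduct theorem \cite{FW}. Sparse domination and $A_\infty$ extrapolation give the full range of exponents. The only other proof we know of is due to Airta, Martikainen and Vuorinen \cite{AMV}. It has a more economical representation theorem and reaches Dini-type kernels, which we do not consider. It still rests on $L^p$ bounds for several families of model operators.

In this article we prove the theorem of \cite{DLMV1} directly from the definition of $\UMD$. All of the vector-valued analysis is in the three-line proof of Stein's inequality \eqref{eq:stein} and in the short Section \ref{sec:local}.

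\subsection{Main results}
Throughout, $n\ge1$, $m=n+1$ and $\calJ_m=\{1,\dots,m\}$. We need only one property of the product: it can be computed one factor at a time, from any given factor to any other, within the class of $\UMD$ spaces.

\begin{defn}\label{def:chain}
Let $X_1,\dots,X_m$ be $\UMD$ spaces. An $m$-linear form $\Pi\colon X_1\times\dots\times X_m\to\C$ has the \emph{chain property} if for all distinct $a,b\in\calJ_m$ there are a permutation $\sigma$ of $\calJ_m$ with $\sigma(1)=a$ and $\sigma(m)=b$, $\UMD$ spaces $Z_1=X_a,Z_2,\dots,Z_m=\C$, and bounded bilinear maps $Z_{i-1}\times X_{\sigma(i)}\to Z_i$, written $(z,e)\mapsto z\cdot e$, such that
\[
\Pi(e_1,\dots,e_m)=\big(\cdots(e_{\sigma(1)}\cdot e_{\sigma(2)})\cdots\big)\cdot e_{\sigma(m)}.
\]
We call these data a \emph{chain from $a$ to $b$}.
\end{defn}

Let $T$ be an $n$-linear Calder\'on--Zygmund operator (CZO) on $\R^d$, and let $C_T$ be the sum of its kernel, weak boundedness and $\BMO$ constants; see Subsection \ref{ss:czo}. For $g_j\in L^\infty_c$ and $e_j\in X_j$ put
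\begin{align*}
T_\Pi(g_1e_1,\dots,g_ne_n)&=T(g_1,\dots,g_n)\,\Pi(e_1,\dots,e_n,\cdot),\\
\Lambda_\Pi(g_1e_1,\dots,g_me_m)&=\langle T(g_1,\dots,g_n),g_m\rangle\,\Pi(e_1,\dots,e_m),
\end{align*}
and extend multilinearly to the spaces $L^\infty_c\otimes X_j$. Thus $T_\Pi$ produces $X_m^*$-valued functions. For any number of functions, scalar or not, we write
\[
\M(f_1,\dots,f_l)(x)=\sup_{Q\ni x}\prod_{j=1}^l\langle|f_j|\rangle_Q,\qquad \langle g\rangle_Q=\fint_Qg=\frac1{|Q|}\int_Qg,
\]
where $Q$ runs over the cubes with sides parallel to the axes.

\begin{thm}\label{thm:main}
Let $T$ be an $n$-linear CZO and let $\Pi$ have the chain property. In particular, $\{X_1,\dots,X_m\}$ may be any $\UMD$ H\"older tuple, with $\Pi(e_1,\dots,e_m)=\tau(e_1\cdots e_m)$. Then $\Lambda_\Pi$ and $T_\Pi$ extend to functions $f_j\in L^\infty_c(X_j)$. For such functions and $\eta\in(0,1)$ there is an $\eta$-sparse collection $\calS=\calS((f_j),\eta)$ with
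\begin{equation}\label{eq:main}
|\Lambda_\Pi(f_1,\dots,f_m)|\lesssim C_T\|\M(f_1,\dots,f_m)\|_{L^1}
\lesssim_\eta C_T\sum_{Q\in\calS}|Q|\prod_{j=1}^m\langle|f_j|_{X_j}\rangle_Q.
\end{equation}
Moreover, if $1<p_j\le\infty$ and $1/q=\sum_{j=1}^n1/p_j>0$, then
\begin{equation}\label{eq:Lp}
\begin{split}
\|T_\Pi(f_1,\dots,f_n)\|_{L^q(X_m^*)}&\lesssim C_T\prod_{j=1}^n\|f_j\|_{L^{p_j}(X_j)},\\
\|T_\Pi(f_1,\dots,f_n)\|_{L^{1/n,\infty}(X_m^*)}&\lesssim C_T\prod_{j=1}^n\|f_j\|_{L^1(X_j)}.
\end{split}
\end{equation}
\end{thm}

For $\UMD$ H\"older tuples this is the main theorem of \cite{DLMV1}, stated in Section 3.4 there. The two theorems in the introduction of that paper concern an arbitrary bilinear product of $\UMD$ spaces and mixed-norm non-commutative $L^p$ spaces. In \cite{DLMV1} the first needs an adaptation of the proof, and the second needs an appendix on factorization. Both are immediate cases of Theorem \ref{thm:main}, by Examples \ref{ex:bil} and \ref{ex:nc}.

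\subsection{Proof techniques and novelties}
The proof has three steps.
\begin{enumerate}[(1)]
\item We telescope over the dyadic scales and take absolute values. This bounds $\Lambda_\Pi$ by a positive paraproduct and by sums of mean oscillations (Lemma \ref{lem:reduction}).
\item Before any use of $\UMD$, a stopping time reduces these sums to bounded functions on one cube (Lemma \ref{lem:stop}).
\item Call an adapted sequence \emph{small} if its random sum is bounded in every $L^p$, $p<\infty$. Martingale differences of a bounded function are small. A small sequence stays small when multiplied by another one, or by a bounded martingale. This closure property (Lemma \ref{lem:mart}) bounds all the sums.
\end{enumerate}
What is new is this arrangement, and the savings come from it. An inequality in (1) takes the place of the representation theorem. After (2) all exponents are available at once, and the paraproduct needs only (3) and the Cauchy--Schwarz inequality. In (3) we multiply sequences and do not rebuild operators of lower linearity, so neither decoupling nor the duality built into H\"older tuples is needed.

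The individual devices have earlier sources. The telescoping sum and the extraction of the paraproduct are Figiel's \cite{Fig2}. They were combined with random lattices in \cite{Hy,GH}, and in the multilinear case in \cite{AMV}, which is the closest precedent for (1) and for the expansion that ends Section \ref{sec:local}. The stopping time is that of Culiuc--Di Plinio--Ou \cite{CDPO1}; see also \cite{LM,LMOV}, and \cite{HH} for paraproducts. The two identities behind (3), which remove an average by Stein's inequality and separate a product by random signs, are taken from \cite[Section 4]{DLMV1}. To move from one cube to another we use Figiel's observation \cite{Fig1} that exchanging two cubes is a martingale transform; the same idea underlies decoupling. We prove what we use of all these.

\section{Definitions and preliminaries}

\subsection{Vinogradov notation}
The constants implicit in $\lesssim$ and $\sim$ may depend on $d$, $n$, the H\"older exponent $\alpha$ of the kernel, the Lebesgue exponents, and the $\UMD$ constants and norms of the bilinear maps in Definition \ref{def:chain}. They never depend on functions, lattices, filtrations or the integers $k$ and $N$ below. The norm of a vector $e$ is written $|e|$ when the space is clear.

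\subsection{Dyadic notation}
Let $\omega=(\omega_l)_{l\in\Z}$ have independent coordinates, each uniform on $\{0,1\}^d$. The associated dyadic lattice is $\calD=\bigcup_{k\in\Z}\calD_k$, where
\[
\calD_k=\Big\{2^{-k}([0,1)^d+\nu)+\sum_{l>k}2^{-l}\omega_l:\ \nu\in\Z^d\Big\}.
\]
We write $\E_\omega$ for the expectation, and $\E_{<k}$ for the expectation in $(\omega_l)_{l<k}$ alone. These coordinates do not affect $\calD_{k-1}$ and $\calD_k$. Let $Q_k(x)$ be the cube of $\calD_k$ that contains $x$, and set
\[
E_kf(x)=\langle f\rangle_{Q_k(x)},\quad D_k=E_k-E_{k-1},\quad
\phi_k^x=2^{kd}1_{Q_k(x)},\quad \psi_k^x=\phi_k^x-\phi_{k-1}^x.
\]
Then $E_kf=\int f(x)\phi_k^x\ud x$ and $D_kf=\int f(x)\psi_k^x\ud x$. The side length of a cube $Q$ is $\ell(Q)$, and $rQ$ is its concentric dilate. A collection of cubes is \emph{$\eta$-sparse} if its members $Q$ contain pairwise disjoint sets of measure greater than $\eta|Q|$.

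\subsection{Definitions and properties related to Banach spaces}\label{ss:umd}
A Banach space $X$ is $\UMD$ if $\|\sum_k\theta_ku_k\|_{L^p(X)}\lesssim\|\sum_ku_k\|_{L^p(X)}$ for all $1<p<\infty$, all finite martingale difference sequences $(u_k)$ and all signs $\theta_k$. The class contains $\C$ and is stable under duals and under $X\mapsto L^p(\mu;X)$, $1<p<\infty$; see \cite[Section 4.2]{HNVW}.

Let $\calF_0\subset\dots\subset\calF_L$ be a filtration on a probability space, with conditional expectations $E_k$. A \emph{partial difference sequence} of a function $f$ is a sequence of the form
\[
u_k=E_kf-\E[f\,|\,\calG_k],\qquad \calF_{k-1}\subset\calG_k\subset\calF_k,\quad 1\le k\le L.
\]
It consists of every second difference of the martingale of $f$ along $\calG_1\subset\calF_1\subset\calG_2\subset\cdots$. If $X$ is $\UMD$, averaging two choices of signs therefore gives
\begin{equation}\label{eq:umd}
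\Big\|\sum_k\theta_ku_k\Big\|_{L^p(X)}\lesssim\|f\|_{L^p(X)},\qquad \theta_k=\pm1,\quad 1<p<\infty.
\end{equation}

Let $\eps_k$ be independent uniform random signs on a separate probability space. Norms of random sums are taken over the product space. We need Bourgain's version of Stein's inequality, see \cite{FW} or \cite[Theorem 4.2.23]{HNVW}:
\begin{equation}\label{eq:stein}
\Big\|\sum_k\eps_kE_kg_k\Big\|_{L^p(X)}\lesssim\Big\|\sum_k\eps_kg_k\Big\|_{L^p(X)}.
\end{equation}
It is a case of \eqref{eq:umd}. Indeed, let $\calE_k$ be generated by $\eps_1,\dots,\eps_k$. For the filtration $\calE_k\otimes\calF_k$ and $\calG_k=\calE_{k-1}\otimes\calF_k$, the partial difference sequence of $\sum_k\eps_kg_k$ is $(\eps_kE_kg_k)_k$.

\subsection{Multilinear singular integrals}\label{ss:czo}
For $z\in(\R^d)^m$ let $\rho(z)=\max_{i,j}|z_i-z_j|$. We consider kernels $K$ on $\{\rho>0\}$ such that, for some $\alpha\in(0,1]$,
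\[
|K(z)|\le\frac{\|K\|_{\CZ_\alpha}}{\rho(z)^{dn}},\qquad
|K(z)-K(z')|\le\|K\|_{\CZ_\alpha}\frac{|z_j-z_j'|^\alpha}{\rho(z)^{dn+\alpha}}
\]
whenever $z'$ differs from $z$ only in one entry $j$, by at most $\rho(z)/4$. The kernel conditions of \cite{DLMV1} imply these with the same constant.

An $n$-linear operator $T$ is a singular integral operator (SIO) with kernel $K$ if its form $\Lambda(g_1,\dots,g_m)=\langle T(g_1,\dots,g_n),g_m\rangle$ equals $\int K(z)\prod_jg_j(z_j)\ud z$ when two of the $g_j$ have disjoint supports. We write $b_j$ for the $j$th adjoint of $T$ applied to $(1,\dots,1)$, so that $b_m=T(1,\dots,1)$. As usual, this means that for a step function $h$ of mean zero on a cube $Q$,
\[
\langle b_j,h\rangle=\lim_{r\to\infty}\Lambda(1_{rQ},\dots,h,\dots,1_{rQ}),
\]
with $h$ in position $j$. Put $D_kb_j(x)=\langle b_j,\psi_k^x\rangle$ and, with suprema over all lattices,
\[
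\|b_j\|_{\BMO}^2=\sup_{l\in\Z,\,P\in\calD_l}\ \sum_{k>l}\fint_P|D_kb_j|^2,\qquad
\|T\|_{\WBP}=\sup_{Q\in\calD}\frac{|\Lambda(1_Q,\dots,1_Q)|}{|Q|}.
\]
The SIO $T$ is a \emph{CZO} if
\[
C_T=\|K\|_{\CZ_\alpha}+\|T\|_{\WBP}+\sum_{j=1}^m\|b_j\|_{\BMO}<\infty.
\]
By the scalar $T1$ theorem \cite{GT,LMOV,DLMV2}, this is equivalent to the boundedness of $\Lambda$ on $L^m\times\dots\times L^m$. As in \cite{DLMV1}, that boundedness gives $\Lambda$ its meaning on $L^\infty_c$. We use it only to pass to limits, and its constant never appears.

From now on $C_T\le1$, by homogeneity. We record the size of $T$ at a single scale.

\begin{lem}\label{lem:kernel}
Let $\delta_1,\dots,\delta_n\in\{0,1\}$. For $y\in(\R^d)^n$ and $x\in\R^d$ put
\[
K_k(y,x)=\Lambda(\phi_{k-\delta_1}^{y_1},\dots,\phi_{k-\delta_n}^{y_n},\psi_k^x).
\]
Then $\int K_k(y,x)\ud y=D_kb_m(x)$ and
\begin{equation}\label{eq:kernel}
|K_k(y,x)|\lesssim\frac{2^{kdn}}{(1+2^k\rho(y,x))^{dn+\alpha}}
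\lesssim\E_{<k}\sum_{N\ge1}2^{-\alpha N}\prod_{i=1}^n\phi_{k-N}^x(y_i).
\end{equation}
\end{lem}

\begin{proof}
Write $\rho=\rho(y,x)$, and suppose first that $2^k\rho\ge16\sqrt d$. Then two of the $m$ supports are separated, and every $z$ in their product has $\rho(z)\ge\rho/2\ge4|z_m-x|$. As $\psi_k^x$ has mean zero, we may subtract $K(z_1,\dots,z_n,x)$ from the kernel. This gives $|K_k(y,x)|\lesssim2^{-k\alpha}\rho^{-dn-\alpha}$.

For smaller $\rho$ it suffices to show that $|\Lambda(1_{R_1},\dots,1_{R_m})|\lesssim2^{-kd}$ for all $R_j\in\calD_k$. If the cubes coincide, this is weak boundedness. If $R_i\ne R_j$, integrating out the other $n-1$ variables gives
\[
\int_{R_1\times\dots\times R_m}|K|\lesssim\int_{R_i}\int_{R_j}\frac{\ud w\ud z}{|z-w|^d}
\lesssim\int_{R_i}\Big(1+\log\frac{2^{-k}}{\dist(z,\partial R_i)}\Big)\ud z\lesssim2^{-kd}.
\]
The kernel representation applies here even if the cubes touch, since we can exhaust them by compact subcubes. This proves the first estimate in \eqref{eq:kernel}. In particular $K_k(\cdot,x)$ is integrable. For $Q=Q_{k-1}(x)$ and odd $r$, its integral over $(rQ)^n$ is $\Lambda(1_{rQ},\dots,1_{rQ},\psi_k^x)$, which tends to $D_kb_m(x)$.

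For the second estimate take the least $N\ge2$ with $\rho\le2^{N-k-1}$, so that $2^N\sim1+2^k\rho$. In each coordinate direction, at most $2^{N-2}$ grid hyperplanes of $\calD_{k-1}$ separate two of the points $x,y_1,\dots,y_n$. With $(\omega_l)_{l\ge k}$ fixed, each of them is a grid hyperplane of $\calD_{k-N}$ with probability $2^{1-N}$. The directions are independent, so all $y_i$ lie in $Q_{k-N}(x)$ with probability at least $2^{-d}$. The $N$th term alone thus contributes at least $2^{-d}2^{-\alpha N}2^{(k-N)dn}$, which suffices.
\end{proof}

\section{Chains of UMD spaces and the boundedness of multilinear SIOs}

\subsection{UMD H\"older tuples}
We recall the setting of \cite[Section 3.1]{DLMV1}. Let $\calA$ be an associative complex algebra, and let $\tau$ be a linear functional on a subspace $\calL^1\subset\calA$. Given Banach spaces $X_j\subset\calA$, $j\in J$, let $Y(X_j:j\in J)$ consist of the $u\in\calA$ such that $uv\in\calL^1$ whenever $v$ is a product, in any order, of one unit vector from each $X_j$. It carries the seminorm $\sup_v|\tau(uv)|$. A Banach space $X\subset\calA$ is \emph{admissible} if $Y(X)$ is a Banach space, $u\mapsto\tau(u\,\cdot)$ maps it onto $X^*$, and
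\begin{equation}\label{eq:trace}
eu\in\calL^1,\qquad\tau(eu)=\tau(ue)\qquad\text{for } e\in X,\ u\in Y(X).
\end{equation}
Equalities of spaces are meant up to equivalent norms. Admissible spaces $X_1,X_2$ form a \emph{$\UMD$ H\"older pair} if $X_1$ is $\UMD$ and $X_2=Y(X_1)$. For $m\ge3$, admissible spaces $X_1,\dots,X_m$ form a \emph{$\UMD$ H\"older tuple} if:
\begin{enumerate}[(P1)]
\item $X_j=Y(X_i:i\ne j)$ for every $j$;
\item if $1\le\#J\le m-2$, then $Y(X_j:j\in J)$ is admissible and, together with the spaces $X_j$, $j\in J$, forms a $\UMD$ H\"older tuple.
\end{enumerate}

\begin{lem}\label{lem:holder}
On a $\UMD$ H\"older tuple, $\tau(e_1\cdots e_m)$ has the chain property.
\end{lem}

\begin{proof}
For $m=2$, the space $X_2\cong X_1^*$ is $\UMD$ and the form is bounded by \eqref{eq:trace}; nothing more is required. Let $m\ge3$. Every member of a tuple belongs to a pair by (P2), and so is $\UMD$. Hence (P1) and (P2) show that the spaces
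\[
X_I=Y(X_i:i\notin I),\qquad\varnothing\ne I\subsetneq\calJ_m,
\]
are $\UMD$, and that $X_{\{j\}}=X_j$.

Let $u\in X_I$ and $e\in X_j$, where $j\notin I$ and $I\cup\{j\}\ne\calJ_m$. Let $v$ be a product of unit vectors from the spaces $X_i$, $i\notin I\cup\{j\}$. By definition, $uev$ and $uve$ lie in $\calL^1$, and $\tau$ is at most $|u||e|$ in modulus on both. As $e$ is arbitrary, $uv\in Y(X_j)$, so \eqref{eq:trace} gives $euv\in\calL^1$ and $\tau(euv)=\tau(uve)$. Thus right and left multiplication are bounded maps $X_I\times X_j\to X_{I\cup\{j\}}$.

In particular, a product of all factors but $e_j$ lies in $Y(X_j)$. By \eqref{eq:trace}, $\tau(e_1\cdots e_m)$ is then unchanged by cyclic permutations. To find a chain from $a$ to $b$ we may therefore assume that $b=m$. Start with $e_a$, multiply on the right by $e_{a+1},\dots,e_{m-1}$, and then on the left by $e_{a-1},\dots,e_1$. Finish with the map $(u,e_m)\mapsto\tau(ue_m)$ on $Y(X_m)\times X_m$.
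\end{proof}

In concrete cases it is easier to check the chain property directly.

\begin{exmp}\label{ex:bil}
Every bounded trilinear form on $\UMD$ spaces has the chain property: take $Z_2=X_b^*$. Extra scalar factors can be inserted anywhere in a chain. Hence, for any bounded product $X_1\times X_2\to Y$ of $\UMD$ spaces, Theorem \ref{thm:main} applies to $\langle e_1e_2,e_m\rangle e_3\cdots e_n$ on $X_1\times X_2\times\C^{n-2}\times Y^*$.
\end{exmp}

\begin{exmp}\label{ex:nc}
Let $\calM$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\mu_1,\dots,\mu_S$ be measures. For $0\le s\le S$ let $1<p_j^s<\infty$ and $\sum_{j=1}^m1/p_j^s=1$. For $\varnothing\ne I\subsetneq\calJ_m$ put $1/p_I^s=\sum_{j\in I}1/p_j^s$ and
\[
X_I=L^{p_I^S}\big(\mu_S;\cdots L^{p_I^1}(\mu_1;L^{p_I^0}(\calM))\cdots\big),\qquad X_j=X_{\{j\}}.
\]
These spaces are $\UMD$, because $L^p(\calM)$ is for $1<p<\infty$ \cite[Corollary 7.7]{PX}. The iterated integral of $\tau(e_1\cdots e_m)$ is cyclically invariant, and H\"older's inequality bounds the multiplications $X_I\times X_j\to X_{I\cup\{j\}}$ and the final pairing. So the last paragraph of the proof of Lemma \ref{lem:holder} provides the chains.
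\end{exmp}

\subsection{Extensions of CZOs}\label{ss:ext}
Let $f=(f_1,\dots,f_m)$ with $f_j\in L^\infty_c(X_j)$, and put
\[
G_k(y,x)=\Pi\big(E_kf_1(y_1),\dots,E_kf_n(y_n),D_kf_m(x)\big).
\]
For $N\ge0$, the mean and the mean oscillation of $G_k(\cdot,x)$ on $Q_{k-N}(x)^n$ are
\begin{align*}
c_{k,N}(x)&=\Pi\big(E_{k-N}f_1(x),\dots,E_{k-N}f_n(x),D_kf_m(x)\big),\\
o_{k,N}(x)&=\fint_{Q_{k-N}(x)^n}|G_k(y,x)-c_{k,N}(x)|\ud y.
\end{align*}
The positive quantities that control $\Lambda_\Pi$ are
\[
\pi_Q(f)=\int_Q|D_kb_m|\,|c_{k,0}|\quad(Q\in\calD_{k-1}),\qquad
\osc_Q^N(f)=\int_Qo_{k,N}\quad(Q\in\calD_{k-N}).
\]

\begin{lem}\label{lem:reduction}
If $f_j\in L^\infty_c\otimes X_j$ and $\delta_1,\dots,\delta_n\in\{0,1\}$, then
\begin{multline*}
\E_\omega\sum_{k\in\Z}|\Lambda_\Pi(E_{k-\delta_1}f_1,\dots,E_{k-\delta_n}f_n,D_kf_m)|\\
\lesssim\E_\omega\sum_{Q\in\calD}\Big(\pi_Q(f)+\sum_{N\ge1}2^{-\alpha N}\osc_Q^N(f)\Big).
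\end{multline*}
\end{lem}

\begin{proof}
Since $E_{k-\delta_i}E_k=E_{k-\delta_i}$ and $D_k^2=D_k$, the $k$th form on the left equals
\[
\iint K_kG_k=\int D_kb_m\,c_{k,0}+\iint K_k(y,x)\big(G_k(y,x)-c_{k,0}(x)\big)\ud y\ud x,
\]
where we used Lemma \ref{lem:kernel}. The first term is bounded by $\sum_{Q\in\calD_{k-1}}\pi_Q(f)$. The function $G_k-c_{k,0}$ does not depend on $(\omega_l)_{l<k}$, so \eqref{eq:kernel} bounds the second by a constant times
\[
\E_{<k}\sum_{N\ge1}2^{-\alpha N}\int\fint_{Q_{k-N}(x)^n}|G_k(y,x)-c_{k,0}(x)|\ud y\ud x.
\]
As in the usual comparison of averages in $\BMO$, we have $|c_{k,i}-c_{k,i-1}|\le2^{dn}o_{k,i}$. The inner mean is therefore $\lesssim\sum_{i=1}^No_{k,i}(x)$. Now use $\sum_{N\ge i}2^{-\alpha N}\lesssim2^{-\alpha i}$, apply $\E_\omega$ and sum over $k$.
\end{proof}

\subsection{Sparse domination of dyadic sums}
The next two lemmas hold in all Banach spaces. The first is the stopping argument of \cite{CDPO1}, with a hypothesis on bounded functions only.

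\begin{lem}\label{lem:stop}
Fix a lattice $\calD$ and $N\ge1$. For $Q\in\calD$ let $\lambda_Q(f)$ be a seminorm in each $f_j\in L^\infty_c(X_j)$. Suppose that for all $f$
\begin{align}
\lambda_Q(f)&\lesssim|Q|\prod_{j=1}^m\langle|E_{k+N}f_j|\rangle_Q,&&Q\in\calD_k,\ k\in\Z,\label{eq:size}\\
\sum_{Q\subset P}\lambda_Q(f)&\lesssim N|P|\prod_{j=1}^m\|f_j\|_{L^\infty},&&P\in\calD.\label{eq:test}
\end{align}
Then $\sum_{Q\in\calD}\lambda_Q(f)\lesssim N\|\M(f)\|_{L^1}$.
\end{lem}

\begin{proof}
Fix $P\in\calD$. Let $S$ run over the maximal dyadic subcubes of $P$ such that $\langle|f_j|\rangle_S>2m\langle|f_j|\rangle_P$ for some $j$. Then $\sum|S|\le|P|/2$. Let $\mathcal Q$ consist of the dyadic $Q\subset P$ that lie in no $S$. We claim that
\begin{equation}\label{eq:tree}
\sum_{Q\in\mathcal Q}\lambda_Q(f)\lesssim N|P|\prod_{j=1}^m\langle|f_j|\rangle_P\le2N\int_{P\setminus\bigcup S}\M(f).
\end{equation}
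Repeating this inside each $S$ gives $\sum_{Q\subset P}\lambda_Q(f)\lesssim N\int_P\M(f)$. The lemma follows, since any finite family of dyadic cubes is covered by its disjoint maximal members.

Only the first estimate in \eqref{eq:tree} needs proof. By \eqref{eq:size} and homogeneity, we may assume that each $f_j$ vanishes outside $P$ and that $\langle|f_j|\rangle_P=1$. Write $f_j=g_j+h_j$ with $h_j=\sum_S(f_j-\langle f_j\rangle_S)1_S$. Then $\|g_j\|_{L^\infty}\le2^{d+1}m$, and $\langle|f_j|\rangle_Q\le2m$ for $Q\in\mathcal Q$. For $Q\in\mathcal Q\cap\calD_k$, the operator $E_{k+N}$ annihilates the terms of $h_j$ with $\ell(S)\le2^{-N}\ell(Q)$. So \eqref{eq:size} gives
\begin{align*}
\lambda_Q(f)&\le\lambda_Q(g)+\sum_j\lambda_Q(g_1,\dots,g_{j-1},h_j,f_{j+1},\dots,f_m)\\
&\lesssim\lambda_Q(g)+\sum_j\ \sum_{S\subset Q,\ \ell(S)>2^{-N}\ell(Q)}\int_S|f_j|.
\end{align*}
Each $S$ occurs for at most $N$ cubes $Q$. Summing over $\mathcal Q$ and applying \eqref{eq:test} to $g$ proves \eqref{eq:tree}.
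\end{proof}

The second lemma is well known, see \cite{CDPO2}.

\begin{lem}\label{lem:sparse}
For $f_j\in L^\infty_c(X_j)$ and $\eta\in(0,1)$ there is an $\eta$-sparse collection $\calS$ with $\|\M(f)\|_{L^1}\lesssim_\eta\sum_{Q\in\calS}|Q|\prod_j\langle|f_j|\rangle_Q$.
\end{lem}

\begin{proof}
There are $3^d$ dyadic lattices such that every cube lies in a cube of comparable size from one of them; see e.g. \cite[Section 3.2]{HNVW}. For one of these lattices $\|\M(f)\|_{L^1}\lesssim\|\M_{\calD}(f)\|_{L^1}$, where $\M_\calD$ uses only cubes of $\calD$. Choose $A$ with $2^dA^{-1/m}<1-\eta$. For $l\in\Z$ let $\calS_l$ consist of the maximal $Q\in\calD$ with $\prod_j\langle|f_j|\rangle_Q>A^l$, and let $U_l$ be their union. For $Q\in\calS_l$ this product is at most $2^{dm}A^l$, so H\"older's inequality gives
\[
|Q\cap U_{l+1}|\le A^{-\frac{l+1}m}\sum_{R\in\calS_{l+1},\,R\subset Q}\ \prod_j\Big(\int_R|f_j|\Big)^{1/m}\le2^dA^{-1/m}|Q|.
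\]
The sets $Q\setminus U_{l+1}$ show that the disjoint union $\calS=\bigcup_l\calS_l$ is $\eta$-sparse. Finally, $\|\M_\calD(f)\|_{L^1}\le\sum_lA^{l+1}|U_l|\le A\sum_{Q\in\calS}|Q|\prod_j\langle|f_j|\rangle_Q$.
\end{proof}

\subsection{Proof of the main theorem}
We now prove Theorem \ref{thm:main}. The one missing ingredient, condition \eqref{eq:test}, is supplied by Proposition \ref{prop:local} in the next section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:holder} covers the assertion on H\"older tuples. Let first $f_j\in L^\infty_c\otimes X_j$. For scalar $g\in L^m$, the functions $E_kg$ converge in $L^m$ to $g$ as $k\to\infty$ and to $0$ as $k\to-\infty$. Hence, in every lattice,
\[
|\Lambda_\Pi(f)|\le\sum_{j=1}^m\sum_{k\in\Z}|\Lambda_\Pi(E_kf_1,\dots,E_kf_{j-1},D_kf_j,E_{k-1}f_{j+1},\dots,E_{k-1}f_m)|.
\]
Apply $\E_\omega$ and fix $j$. Our hypotheses on $\Lambda$ and $\Pi$ are invariant under permutations of the $m$ positions, so we may move position $j$ to the end and use Lemma \ref{lem:reduction}.

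We then apply Lemma \ref{lem:stop} to $\osc_Q^N$, and with $N=1$ to $\pi_Q$. Both are integrals of absolute values of $m$-linear expressions, so they are seminorms in each $f_j$. For $Q\in\calD_{k-N}$ we have $\osc_Q^N(f)\le2\int_Q\fint_{Q^n}|G_k|$ and $\int_Q|D_kf_m|\le2\int_Q|E_kf_m|$, which gives \eqref{eq:size}. For $\pi_Q$ it holds because $|D_kb_m|\le2^{d/2}$ and $|E_kf_i|\le2^d\langle|E_kf_i|\rangle_Q$ on $Q\in\calD_{k-1}$. Condition \eqref{eq:test} is Proposition \ref{prop:local}. We obtain
\[
|\Lambda_\Pi(f)|\lesssim\Big(1+\sum_{N\ge1}N2^{-\alpha N}\Big)\|\M(f)\|_{L^1}\lesssim\|\M(f)\|_{L^1}.
\]
The right side is a seminorm in each $f_j$ and is $\lesssim\prod_j\|f_j\|_{L^m(X_j)}$. By density, $\Lambda_\Pi$, $T_\Pi$ and the estimate extend to $f_j\in L^m(X_j)$. With Lemma \ref{lem:sparse} this proves \eqref{eq:main}.

For \eqref{eq:Lp}, put $V=|T_\Pi(f_1,\dots,f_n)|_{X_m^*}$ and $W=\M(f_1,\dots,f_n)$. Let $t>0$ and $1<r<\infty$, and let $F\subset\{V>t\ge W\}$ be bounded. Any cube $Q$ that meets $F$ has $\prod_{j\le n}\langle|f_j|\rangle_Q\le t$. Taking the supremum over $|f_m|\le1_F$ in \eqref{eq:main}, we get
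\[
t|F|\le\int_FV\lesssim\int\min(W,t)\,\M(1_F)\lesssim\|\min(W,t)\|_{L^r}|F|^{1/r'}.
\]
Adding the set $\{W>t\}$, we conclude that
\[
|\{V>t\}|\lesssim t^{-r}\int\min(W,t)^r=rt^{-r}\int_0^ts^{r-1}|\{W>s\}|\ud s.
\]
For $0<q<r$ this gives $\|V\|_{L^{q,\infty}}\lesssim\|W\|_{L^{q,\infty}}$, and integration against $t^{q-1}\ud t$ gives $\|V\|_{L^q}\lesssim\|W\|_{L^q}$. Since $W\le\prod_{j\le n}\M(f_j)$, the estimates \eqref{eq:Lp} follow from the Hardy--Littlewood maximal theorem and H\"older's inequality in strong and weak $L^p$ spaces.
\end{proof}

\section{Boundedness of oscillation sums and paraproducts on a cube}\label{sec:local}

We first prove the martingale estimate, for a finite filtration on a probability space as in Subsection \ref{ss:umd}. This is the only place where the chain property is needed.

\begin{lem}\label{lem:mart}
Let $\Pi$ have the chain property, and let $\|f_j\|_{L^\infty(X_j)}\le1$. For each $j\in\calJ_m$ let $(u_{j,k})_k$ be either the martingale $(E_kf_j)_k$ or a partial difference sequence of $f_j$, with $\sigma$-algebras $\calG_k$ that may depend on $j$. Put $H_k=\Pi(u_{1,k},\dots,u_{m,k})$.
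\begin{enumerate}[\upshape(i)]
\item If at least one of them is a partial difference sequence, then $\sum_k\|H_k\|_{L^2}^2\lesssim1$.
\item If at least two of them are, then $\sum_k\|H_k\|_{L^1}\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $[w]_p=\|\sum_k\eps_kw_k\|_{L^p}$. Call $w=(w_k)$ \emph{small} if each $w_k$ is $\calF_k$-measurable and $[w]_p\lesssim_p1$ for every $1<p<\infty$. By \eqref{eq:umd}, partial difference sequences of the $f_j$ are small.

Let $Z\times X_j\to Z'$ be one of the maps in a chain, and let $w$ be a small $Z$-valued sequence. We claim that $w\cdot u_j=(w_k\cdot u_{j,k})_k$ is small. It is clearly adapted. If $u_{j,k}=E_kf_j$, then $w_k\cdot u_{j,k}=E_k(w_k\cdot f_j)$, and \eqref{eq:stein} in $Z'$ gives
\[
[w\cdot u_j]_p\lesssim\Big\|\Big(\sum_k\eps_kw_k\Big)\cdot f_j\Big\|_{L^p}\lesssim[w]_p.
\]
Otherwise $u_j$ is small. For any signs $\theta_k$ we have
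\begin{equation}\label{eq:signs}
\sum_k\theta_k\,w_k\cdot u_{j,k}=\E_\eps\Big(\sum_k\eps_k\theta_kw_k\Big)\cdot\Big(\sum_k\eps_ku_{j,k}\Big),
\end{equation}
and $(\eps_k\theta_k)$ is distributed like $(\eps_k)$. H\"older's inequality gives $[w\cdot u_j]_p\lesssim[w]_{2p}[u_j]_{2p}$, and the claim follows.

Consequently, if $u_a$ is a partial difference sequence, then all partial products along a chain that starts from $a$ are small. The last one is the scalar sequence $H$, and $[H]_2^2=\sum_k\|H_k\|_{L^2}^2$. This is (i).

For (ii), let $u_b$ be a second partial difference sequence and take a chain from $a$ to $b$. Then $H=w\cdot u_b$ with $w$ and $u_b$ small. At each point, the signs $\theta_k$ of either the real or the imaginary parts of the $H_k$ satisfy $\sum_k|H_k|\le2|\sum_k\theta_kH_k|$. So \eqref{eq:signs} yields the pointwise bound
\[
\sum_k|H_k|\lesssim\Big(\E_\eps\Big|\sum_k\eps_kw_k\Big|^2\Big)^{1/2}\Big(\E_\eps\Big|\sum_k\eps_ku_{b,k}\Big|^2\Big)^{1/2}.
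\]
The integral of the right side is at most $[w]_2[u_b]_2\lesssim1$.
\end{proof}

We return to the notation of Subsection \ref{ss:ext}.

\begin{prop}\label{prop:local}
If $P\in\calD_l$, $N\ge1$ and $\|f_j\|_{L^\infty(X_j)}\le1$ for all $j$, then
\[
\sum_{Q\subset P}\pi_Q(f)\lesssim|P|,\qquad\sum_{Q\subset P}\osc_Q^N(f)\lesssim N|P|.
\]
\end{prop}

\begin{proof}
We work on $P$ with normalized Lebesgue measure, and let $\calF_k$, $k\ge l$, be generated by $\calD_k$. By monotone convergence it is enough to treat finite sums over $k$. Since $c_{k,0}=\Pi(E_kf_1,\dots,E_kf_n,D_kf_m)$, Lemma \ref{lem:mart}(i) gives
\[
\frac1{|P|}\sum_{Q\subset P}\pi_Q(f)\le\Big(\sum_{k>l}\fint_P|D_kb_m|^2\Big)^{1/2}\Big(\sum_{k>l}\fint_P|c_{k,0}|^2\Big)^{1/2}\lesssim1.
\]

The second sum equals $\sum_{k\ge l+N}\int_Po_{k,N}$. We split it into $N$ residue classes, and have to show for each $k_0\in\{l,\dots,l+N-1\}$ that
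\begin{equation}\label{eq:goal}
\sum_{k=k_0+N,\,k_0+2N,\dots}\ \fint_Po_{k,N}\lesssim1.
\end{equation}
From now on we use the filtration $\calF_{k_0}\subset\calF_{k_0+N}\subset\calF_{k_0+2N}\subset\cdots$.

Inside each cube of $\calD_{k-N}$, label the $2^{Nd}$ cubes of $\calD_k$ by the elements of the group $\Gamma=(\Z/2\Z)^{Nd}$. For $\gamma\in\Gamma$, let $s_k^\gamma\colon P\to P$ translate the cube labelled $\beta$ onto the cube labelled $\beta+\gamma$ in the same cube of $\calD_{k-N}$. As $\gamma$ varies, $s_k^\gamma(x)$ visits each cube of $\calD_k$ in $Q_{k-N}(x)$ once. Hence $o_{k,N}$ is the average over $(\gamma_1,\dots,\gamma_n)\in\Gamma^n$ of
\begin{equation}\label{eq:diff}
\big|\Pi\big((E_kf_1)\circ s_k^{\gamma_1},\dots,(E_kf_n)\circ s_k^{\gamma_n},D_kf_m\big)
-\Pi\big(E_{k-N}f_1,\dots,E_{k-N}f_n,D_kf_m\big)\big|.
\end{equation}
The map $s_k^\gamma$ is an involution, so the sets $R\cup s_k^\gamma(R)$, with $R\in\calD_k$ and $R\subset P$, partition $P$. They generate a $\sigma$-algebra $\calG_k^\gamma$ between $\calF_{k-N}$ and $\calF_k$, and
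\begin{align*}
(E_kf_j)\circ s_k^\gamma&=E_kf_j-2\big(E_kf_j-\E[f_j\,|\,\calG_k^\gamma]\big),\\
E_{k-N}f_j&=E_kf_j-\big(E_kf_j-E_{k-N}f_j\big).
\end{align*}
The two brackets on the right, and $D_kf_m$, are partial difference sequences for our filtration. Fix $\gamma_1,\dots,\gamma_n$, insert these formulas in \eqref{eq:diff} and expand. The two terms $\Pi(E_kf_1,\dots,E_kf_n,D_kf_m)$ cancel. Each of the other $2^{n+1}-2$ terms contains $D_kf_m$ and at least one more partial difference sequence, so Lemma \ref{lem:mart}(ii) applies to it. Averaging over $\Gamma^n$ gives \eqref{eq:goal}.
\end{proof}

\end{document}
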